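\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,mathtools,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dP}{d_{\mathrm P}}
\newcommand{\dPu}{d_{\mathrm P}^{\mathrm u}}
\newcommand{\Rcov}{R_{\mathrm{cov}}}
\newcommand{\Rosc}{R_{\mathrm{osc}}}
\newcommand{\Rsp}{R_{\mathrm{sp}}}
\newcommand{\Rsm}{R_{\mathrm{sm}}}
\newcommand{\Rnl}{R_{\mathrm{nl}}}
\newcommand{\para}[1]{\medskip\noindent\textit{\textbf{#1}}}
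\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Sharp Dimension Dependence in the Functional Central Limit Theorem\\
for Nonlinear Stochastic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online inference for stochastic approximation often replaces the normalized
cumulative error of the iterates by a Brownian motion. Li, Liang, and Zhang
bounded the Prokhorov error of this replacement for one scalar projection in a
fixed dimension. They left open the vector-valued case and the optimal
dependence on the dimension. We settle both questions. For $k$-dimensional
projections of a $d$-dimensional nonlinear recursion with polynomial step sizes
and martingale-difference noise, we determine the worst-case error up to a
constant factor, jointly in $k$, $d$, and the horizon $T$. The answer has five
terms. Four of them sharpen the known sources of error. The fifth comes from
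sparse noise and is invisible in a fixed dimension. With moments of order $7/2$
and sufficiently stable noise covariances, the best rate for the full path over
all nonincreasing step-size schedules is $\{d(d+\log T)\}^{1/3}T^{-1/6}$.
Brownian approximation can therefore be guaranteed exactly when $d=o(T^{1/4})$.
The upper bound rests on a martingale coupling driven by a reflected random walk
in the cone of positive semidefinite matrices.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications.} Primary 60F17; secondary
62L20, 60G42, 60B10.

\section{Introduction}

Stochastic approximation (SA) locates the root $x^\star\in\R^d$ of a mean field
from noisy evaluations that arrive one at a time \cite{RM}. Averaging the
iterates $x_t$ gives an asymptotically normal and efficient estimator \cite{PJ}.
Several online confidence procedures, including random scaling \cite{Lee}, use
more than the final average. They are functionals of the whole path
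\[
 \Phi_T(n/T)=\frac1{\sqrt T}\sum_{t=1}^n(x_{t+1}-x^\star),\qquad 0\le n\le T,
\]
and are justified by the weak convergence of $\Phi_T$ to a Brownian motion
$Z_\star$.

Li, Liang, and Zhang \cite{LLZ} recently made this convergence quantitative.
They bounded the Prokhorov distance between a fixed scalar projection of
$\Phi_T$ and its limit, and identified four sources of error. Their constant
depends on $d$ in an unspecified way, and their proof embeds a real martingale
in Brownian motion. That embedding has no direct counterpart for vector
martingales \cite{MP}. Joint inference on several parameters needs the vector
path, and a large model needs the dependence on $d$. This leads to the first
open problem of \cite[Section~6]{LLZ}:
\begin{center}
\emph{How does the error of the Brownian approximation depend on the horizon,\\
the number of parameters, and the number of directions that are examined?}
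\end{center}

\subsection{Our contributions}

Let the step sizes be $\eta t^{-\alpha}$. Let the noise have conditional moments
of order $p>2$, and let its cumulative conditional covariance stabilize at rate
$T^{-3\gamma}$. Consider any linear contraction $\Pi:\R^d\to\R^k$, where
$1\le k\le d$, and put $\ell=k+\log T$. Define
\begin{equation}\label{eq:rates}
\begin{gathered}
 \Rcov=\ell^{1/3}T^{-\gamma},\qquad
 \Rosc=\big(k^{p/2}T^{1-p/2}\big)^{1/(p+1)},\qquad
 \Rsp=k^{1-1/p}T^{1/p-1/2},\\
 \Rsm=\sqrt{\ell\,T^{\alpha-1}},\qquad \Rnl=d\,T^{1/2-\alpha}.
\end{gathered}
\end{equation}
Our main result (Theorems~\ref{thm:upper} and~\ref{thm:exact}) is that
\[
 \sup\dP(\Pi\Phi_T,\Pi Z_\star)\asymp
 1\wedge\Big\{\underbrace{\Rcov}_{\text{covariance}}
 +\underbrace{\Rosc}_{\text{large inputs}}
 +\underbrace{\Rsp}_{\text{sparsity}}
 +\underbrace{\Rsm}_{\text{smoothing}}
 +\underbrace{\Rnl}_{\text{nonlinearity}}\Big\}.
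\]
The supremum is over one class of models with common regularity constants, and
the implied constants do not depend on $k$, $d$, or $T$. No logarithmic gap
remains. The case $k=d$ is the full path, and $k=1$ gives a bound that is uniform
over projection directions.

The term $\Rsp$ has no analogue in \cite{LLZ}. When $p<3$, it can destroy the
approximation while the other four terms tend to zero. Two of our lower bounds
hold for every nonincreasing step-size schedule, so the restriction
$d=o(T^{1/4})$ for the full path is not caused by the choice of polynomial steps.
The upper bound also uses weaker assumptions than \cite{LLZ}, and for fixed $d$
it improves three of the four terms obtained there.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\preceq$ for the
semidefinite order. A symmetric matrix decomposes as $A=A_+-A_-$, where
$A_\pm\succeq0$ and $A_+A_-=0$. The coordinate vectors are $e_1,e_2,\ldots$, and
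$\E_t=\E[\,\cdot\mid\cF_t]$. Constants $c,C>0$ may change between occurrences and
never depend on $k$, $d$, or $T$. For a path $x$ on $[0,1]$, set
\[
 \osc_a(x;h)=\sup\{\|x(t)-x(s)\|:s,t\in[a,1],\ |t-s|\le h\}.
\]

\subsection{Organization}

Section~\ref{sec:prelim} describes the model. Section~\ref{sec:main} states the
upper and lower bounds, and Section~\ref{sec:upper} proves the upper bound.
Section~\ref{sec:related} reviews related work. The appendices prove the
auxiliary results and the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polyak--Ruppert averaging and its functional limit}

Starting from a deterministic $x_1\in\R^d$, the algorithm performs the updates
\[
 x_{t+1}=x_t-\eta_t\{g(x_t)-\epsilon_t\}.
\]
Here $g$ is the mean field, $g(x^\star)=0$, and the noise $\epsilon_t$ is adapted
to a filtration $(\cF_t)$. Write $\Delta_t=x_t-x^\star$. We extend $\Phi_T$ and
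$M_T(n/T)=T^{-1/2}\sum_{t\le n}\epsilon_t$ to $[0,1]$ by linear interpolation.
The limit process is $Z_\star=G^{-1}S^{1/2}W_\star$, where $W_\star$ is standard
Brownian motion in $\R^d$ and $G,S$ are specified below.

\subsection{Path-space metrics}

As in \cite{LLZ}, we use the $J_1$ metric
\[
 d_{\mathrm S}(x,y)=\inf_\varphi\Big\{
 \sup_{s<t}\Big|\log\frac{\varphi(t)-\varphi(s)}{t-s}\Big|
 \vee\sup_t\|x(\varphi(t))-y(t)\|\Big\},
\]
where $\varphi$ ranges over increasing homeomorphisms of $[0,1]$. Let $\dP$ be
the associated Prokhorov distance between laws of continuous paths, and let
$\dPu$ be the one associated with the uniform metric. Then $\dP\le\dPu\le1$. By
Strassen's theorem, each distance is the infimum of those $\rho$ for which some
coupling keeps the paths within $\rho$ of each other outside an event of
probability $\rho$. We prove upper bounds for $\dPu$ and lower bounds for $\dP$.

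\subsection{Quantitative model assumptions}

Fix $p>2$, $\gamma>0$, and a constant $L\ge1$. The assumptions are those of
\cite{LLZ}, scaled so that a standard Gaussian noise vector satisfies them with
the same $L$ in every dimension.

\begin{assumption}[Local remainder bound and stability]\label{A1}
There is a matrix $G$ with $\|G\|\le L$ and $\|e^{-sG}\|\le Le^{-s/L}$ for
$s\ge0$, such that $\|g(x)-G(x-x^\star)\|\le L\|x-x^\star\|^2$ whenever
$\|x-x^\star\|\le1/L$.
\end{assumption}

Unlike \cite{LLZ}, we put no global bound on the remainder.

\begin{assumption}[Step sizes]\label{A2}
$\eta_t=\eta t^{-\alpha}$, with $\eta>0$ and $\alpha\in(1/2,1)$.
\end{assumption}

\begin{assumption}[Martingale-difference noise]\label{A3}
Almost surely, $\E_{t-1}\epsilon_t=0$ and
$\Sigma_t:=\E_{t-1}[\epsilon_t\epsilon_t^\top]\preceq LI$. Moreover,
$\E_{t-1}\|A\epsilon_t\|^p\le Lk^{p/2}$ for every deterministic $k\times d$
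matrix $A$ with $\|A\|\le1$.
\end{assumption}

For $k=d$ the last condition reads $\E_{t-1}\|\epsilon_t\|^p\le Ld^{p/2}$. By
Minkowski's inequality, the condition for $k=1$ implies it for every $k$.
Splitting the coordinates into $\lceil d/k\rceil$ groups shows that it always
gives $\E_{t-1}\|\epsilon_t\|^p\le L(2d)^{p/2}$.

\begin{assumption}[Covariance stabilization]\label{A4}
There is a matrix $0\preceq S\preceq LI$ such that
\[
 \mathcal V_T:=\max_{n\le T}\Big\|\frac1T\sum_{t=1}^n(\Sigma_t-S)\Big\|
 \quad\text{satisfies}\quad \E\mathcal V_T\le LT^{-3\gamma}
 \quad\text{for all }T\ge2.
\]
\end{assumption}

\begin{assumption}[Mean-square error]\label{A5}
$\E\|\Delta_t\|^2\le Ld\,\eta_t$ for all $t\ge1$.
\end{assumption}

This is the usual bound for strongly convex stochastic gradient descent. It is
the weakest case, $q=1$, of the bound on $\E\|\Delta_t\|^{2q}$ assumed in
\cite{LLZ}. Every model covered by \cite[Theorem~3.1]{LLZ} satisfies
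Assumptions~\ref{A1}--\ref{A5} for some $L$.

\section{Main Results}\label{sec:main}

\subsection{Upper Bounds}

\begin{theorem}[Quantitative functional CLT in every dimension]\label{thm:upper}
Suppose Assumptions~\ref{A1}--\ref{A5} hold. For all $1\le k\le d$, all
$\Pi\in\R^{k\times d}$ with $\|\Pi\|\le1$, and all $T\ge2$,
\begin{equation}\label{eq:main}
 \dPu(\Pi\Phi_T,\Pi Z_\star)\le C(\Rcov+\Rosc+\Rsp+\Rsm+\Rnl).
\end{equation}
More generally, even without the bound on $\E\mathcal V_T$, every
$\rho\ge\Rosc+\Rsp+\Rsm+\Rnl$ satisfies
\begin{equation}\label{eq:tail}
 \dPu(\Pi\Phi_T,\Pi Z_\star)\le C\rho+\Pp(\mathcal V_T>\rho^2/\ell).
\end{equation}
The constant depends only on $\alpha,\eta,p,L$, and it is bounded for $\alpha$ in
compact subsets of $(1/2,1)$.
\end{theorem}

\para{How the dimensions enter.}
The ambient dimension appears only in $\Rnl$. The curvature of $g$ can turn the
squared error of all $d$ coordinates into a bias in a single direction. The
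other terms involve only $k$. The bound tends to zero if and only if
\begin{equation}\label{eq:threshold}
 d=o(T^{\alpha-1/2})\quad\text{and}\quad
 k=o\big(T^{\min\{3\gamma,\;1-\alpha,\;(p-2)/(2p-2)\}}\big).
\end{equation}

\para{The step-size tradeoff.}
The product $\Rsm^2\Rnl$ does not depend on $\alpha$. Hence
\begin{equation}\label{eq:balance}
 \Rsm\vee\Rnl\ge(\ell d)^{1/3}T^{-1/6}\ge k^{2/3}T^{-1/6}.
\end{equation}
For $k\le T$, the last quantity dominates $\Rsp$ if $p\ge3$, and $\Rosc$ if
$p\ge7/2$. Below $p=3$ the sparsity term can be decisive. For example, take
$p=5/2$, $\alpha=3/4$, $\gamma=1/6$, and $k=d\asymp T^{1/6}$. Then
$\Rsp\asymp1$, while the other four terms decay polynomially.

\para{State-dependent covariance.}
With independent data, $\Sigma_t$ is usually a Lipschitz function of $x_t$.
Inequality~\eqref{eq:tail} covers this case without a separate stabilization
assumption.

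\begin{corollary}\label{cor:lip}
Replace the bound on $\E\mathcal V_T$ by $\|\Sigma_t-S\|\le L\|\Delta_t\|$. Then
\eqref{eq:main} holds with $\ell^{2/3}T^{-1/6}$ in place of $\Rcov$. If
$d\ge\log T$, this term can be omitted.
\end{corollary}

\para{Comparison with the scalar bound.}
For $k=1$ and fixed $d$, the term $\Rsp$ is dominated by $\Rosc$. The remaining
terms compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lcccc@{}}
\toprule
 & covariance & large inputs & smoothing & nonlinearity\\
\midrule
\cite[Theorem~3.1]{LLZ} & $T^{-\gamma}\sqrt{\log T}$
 & $T^{-\frac{p-2}{2(p+1)}}\sqrt{\log T}$
 & $T^{-\frac{1-\alpha}2}\sqrt{\log T}$ & $T^{-(\alpha-\frac12)\frac q{q+1}}$\\
Theorem~\ref{thm:upper} & $T^{-\gamma}(\log T)^{1/3}$
 & $T^{-\frac{p-2}{2(p+1)}}$
 & $T^{-\frac{1-\alpha}2}\sqrt{\log T}$ & $T^{-(\alpha-\frac12)}$\\
\bottomrule
\end{tabular}
\end{center}
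The last entry does not contradict the nonlinear lower bound of \cite{LLZ}. As
those authors point out, the curvature constant in their example grows with $T$.

\subsection{Mechanism-specific Lower Bounds}

Let $\mathcal D_T(k,d)$ be the supremum of $\dP(\Pi\Phi_T,\Pi Z_\star)$ over all
models satisfying Assumptions~\ref{A1}--\ref{A5} and all contractions $\Pi$.
Define $\mathcal D_T^{\mathrm u}(k,d)$ in the same way from $\dPu$. In this
subsection $L\ge L_0$ and $T\ge T_0$. The constants $L_0,T_0,K,c$ depend only on
$\alpha,\eta,p,\gamma$, unless stated otherwise.

We may assume $\eta\le1/2$. Indeed, for $\mu=1\wedge(2\eta)^{-1}$, the model
$(\mu g,\mu\epsilon_t)$ with steps $\eta_t$ has the same iterates and Brownian
limit as the model $(g,\epsilon_t)$ with steps $\mu\eta_t$. In all our examples,
$x_1=x^\star=0$, $G=I$, and $\Pi$ selects the first $k$ coordinates. Complete
proofs are in Appendix~\ref{app:lower}.

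\subsubsection{Error due to covariance fluctuations}

\begin{theorem}\label{thm:cov}
If $1\wedge\Rcov\ge K\Rsm$, then $\mathcal D_T(k,d)\ge c(1\wedge\Rcov)$. The
example is linear and has $S=I$.
\end{theorem}

\begin{proof}[Proof idea]
On a rare event, the noise alternates between short bursts and silence. Its
cumulative covariance stays close to linear. The largest burst nevertheless
exceeds the Brownian modulus of continuity, and taking this maximum produces the
factor $\ell^{1/3}$.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsubsection{Error due to rare large inputs}

\begin{theorem}\label{thm:osc}
If $1\wedge\Rosc\ge K\Rsm$, then $\mathcal D_T(k,d)\ge c(1\wedge\Rosc)$. The
example is linear and has i.i.d.\ noise with $S=I$.
\end{theorem}

\begin{proof}[Proof idea]
A single input moves the path too far in too short a time. This is the
construction of \cite{Arak,LLZ}, with the large input placed on a random
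coordinate.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsubsection{Error due to sparse noise}

\begin{theorem}\label{thm:sp}
If $k\le T$, then $\mathcal D_T(k,d)\ge(1\wedge\Rsp)/100$. The example is linear
and has i.i.d.\ noise.
\end{theorem}

\begin{proof}[Proof idea]
Each coordinate is excited so rarely that half of the coordinates of
$\Pi\Phi_T(1)$ are typically zero. A Gaussian vector with the limiting
covariance is far from every such sparse vector.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsubsection{Error due to smoothing and nonlinearity}

Consider two models with i.i.d.\ $N(0,I_d)$ noise and mean fields
\begin{equation}\label{eq:models}
 g_{\mathrm{sm}}(x)=x,\qquad g_{\mathrm{nl}}(x)=x-\phi(x)e_1,\qquad
 \phi(x)=\frac{\|x\|^2}{4(1+\|x\|^2)}.
\end{equation}
Neither model depends on $T$. Let $\mathcal E_T$ be the larger of their two
errors $\dP(\Pi\Phi_T,\Pi Z_\star)$.

\begin{theorem}\label{thm:gauss}
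Let $(\eta_t)$ be any deterministic nonincreasing sequence in $(0,1/2]$, and put
$\bar\eta=\eta_{\lceil T/8\rceil}$. Fix $\kappa>0$ and let $H\ge T^\kappa$. With
$c$ and $T_0$ depending only on $\kappa$:
\begin{enumerate}
\item[(a)] if $T\bar\eta\le H$, then $\mathcal E_T\ge c(1\wedge\sqrt{\ell/H})$;
\item[(b)] if $T\bar\eta\ge H$, then $\mathcal E_T\ge c(1\wedge dH/\sqrt T)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof idea]
Small steps make the path too smooth, as in the scalar example of \cite{LLZ}.
Large steps keep the iterates far from the root, and $\phi$ converts this
distance into a drift along $e_1$.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsubsection{Combining the lower bounds}

\begin{theorem}[Exact order of the worst-case error]\label{thm:exact}
Let $R=\Rcov+\Rosc+\Rsp+\Rsm+\Rnl$. For $L\ge L_0$, $T\ge T_0$, and all
$1\le k\le d$,
\[
 c(1\wedge R)\le\mathcal D_T(k,d)\le\mathcal D_T^{\mathrm u}(k,d)\le C(1\wedge R).
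\]
In particular, the worst-case error tends to zero if and only if
\eqref{eq:threshold} holds.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Theorem~\ref{thm:gauss} with
$H=T\bar\eta\asymp T^{1-\alpha}$ gives the lower bounds $c(1\wedge\Rsm)$ and
$c(1\wedge\Rnl)$. Theorems~\ref{thm:cov}--\ref{thm:sp} give the other three.
Whenever the hypothesis of one of these theorems fails, the corresponding term,
capped at one, is at most $(K\vee1)(1\wedge\Rsm)$.
\end{proof}

\begin{corollary}[Best step sizes for the full path]\label{cor:best}
Let $k=d$, $R^\star=\{d(d+\log T)\}^{1/3}T^{-1/6}$, and let $T$ be large. Every
deterministic nonincreasing schedule in $(0,1/2]$, even one chosen from $d$ and
$T$, has $\mathcal E_T\ge c(1\wedge R^\star)$ with an absolute constant $c$.
Conversely, suppose $R^\star\le1$, $p\ge7/2$, and $\gamma\ge1/6$. Then the
exponent defined by $T^{1-\alpha}=(\ell T/d^2)^{1/3}$ lies in $[3/5,3/4]$ and
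gives $\mathcal D_T^{\mathrm u}(d,d)\le CR^\star$.
\end{corollary}

\begin{proof}
If $R^\star\le1$, then $d\le T^{1/4}$, so $H=(\ell T/d^2)^{1/3}$ lies in
$[T^{1/4},T^{2/5}]$. Moreover, $\sqrt{\ell/H}=dH/\sqrt T=R^\star$. Apply
Theorems~\ref{thm:gauss} and~\ref{thm:upper}, together with the observation after
\eqref{eq:balance}. If $R^\star>1$, then $d\ge T^{1/4}/2$, and we apply
Theorem~\ref{thm:gauss} with $H=T^{1/4}$.
\end{proof}

\section{Proofs of the Upper Bounds}\label{sec:upper}

We first compare the SA path with a martingale that has bounded increments. We
then couple this martingale with Brownian motion.

\subsection{Probability and coupling tools}

\begin{lemma}[Standard inequalities]\label{lem:std}
The constants below do not depend on the dimension.
\begin{enumerate}
\item[(a)] If $X\sim N(0,\Sigma)$, then
$\Pp(\|X\|>\sqrt{\tr\Sigma}+\sqrt{2x\|\Sigma\|})\le e^{-x}$. If $W$ is standard
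Brownian motion in $\R^k$ and $h\ge1/T$, then
$\Pp(\osc_0(W;h)\ge C_0\sqrt{h\ell})\le1/T$.
\item[(b)] For martingale differences $D_j$ in a Euclidean space and $s\ge2$,
\[
 \E\max_n\Big\|\sum_{j\le n}D_j\Big\|^s\le
 C_s\Big\{\E\Big(\sum_j\E_{j-1}\|D_j\|^2\Big)^{s/2}+\sum_j\E\|D_j\|^s\Big\}.
\]
For real differences and $1<s\le2$, $\E|\sum_jD_j|^s\le C_s\sum_j\E|D_j|^s$.
\item[(c)] A continuous vector martingale with $N_0=0$ satisfies
$\E(\tr\langle N\rangle_t)^s\le C_s\E\|N_t\|^{2s}$ for $s\ge1$.
\item[(d)] For $A,B\succeq0$ and $1<\beta\le2$,
\[
 \tr B^\beta-\tr A^\beta\le\beta\tr\{B^{\beta-1}(B-A)\},\qquad
 \|A^{\beta-1}-B^{\beta-1}\|\le\|A-B\|^{\beta-1}.
\]
\end{enumerate}
\end{lemma}

Part (a) is Gaussian concentration, followed by a union bound over
$\lceil1/h\rceil$ intervals of length $2h$. Parts (b) and (c) are the Rosenthal
and Burkholder--Davis--Gundy inequalities \cite{Pinelis,MR}. Part (d) consists of
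the convexity of $A\mapsto\tr A^\beta$ and \cite[Theorem~X.1.1]{Bhatia}.

The next bound separates the trace of the covariance from its norm. It is proved
in Appendix~\ref{app:bern}.

\begin{lemma}[Vector Bernstein inequality]\label{lem:bern}
Let $D_1,\ldots,D_n$ be martingale differences in a Euclidean space, with
conditional covariances $V_j$. Suppose that, almost surely, $\|D_j\|\le u$,
$\sum_j\tr V_j\le V$, and $\sum_j\|V_j\|\le v$. Then, for $x\ge1$,
\[
 \Pp\Big(\Big\|\sum_jD_j\Big\|>3\big(\sqrt V+\sqrt{vx}+ux\big)\Big)\le e^{-x}.
\]
\end{lemma}

Put $B_t=I-\eta_tG$, $\Gamma_{j,t}=\prod_{i=j}^tB_i$ (the identity if $j>t$), and
$A_j^n=\eta_j\sum_{t=j}^n\Gamma_{j+1,t}$. The following estimates are
dimension-free versions of those in \cite{LLZ}. See Appendix~\ref{app:coef}.

\begin{lemma}[Recursion coefficients]\label{lem:coef}
There are a norm $|x|=(x^\top\Xi x)^{1/2}$ with $cI\preceq\Xi\preceq CI$ and
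constants $c_1,t_*>0$ such that $|B_tx|\le(1-c_1\eta_t)|x|$ for $t\ge t_*$.
Moreover, $\|G^{-1}\|\le C$, $\|\Gamma_{j,t}\|\le C$, and
\[
 \eta_j\sum_{t\ge j}\|\Gamma_{j+1,t}\|\le C,\qquad
 \sum_{j\le n}\eta_j\|\Gamma_{j+1,n}\|\le C,\qquad
 \sum_{j\le n}\|A_j^n-G^{-1}\|^2\le Cn^\alpha.
\]
\end{lemma}

\subsection{Basic decomposition and term-wise analysis}

We prove \eqref{eq:tail}, and may assume $\rho\le1$. Then $k\le T$, and
\eqref{eq:balance} gives $\rho\ge k^{2/3}T^{-1/6}$. In particular, we may assume
that $T$ exceeds any fixed constant. At $p=7/2$ we have
\[
 \Rosc=k^{7/18}T^{-1/6}\le\rho,\qquad \Rsp=k^{2/3}T^{-1/6}(k/T)^{1/21}\le\rho.
\]
From here on we use only that $\rho$ dominates each of $\Rosc,\Rsp,\Rsm,\Rnl$.
By Jensen's inequality, we may therefore assume $p\le7/2$.

Set $b=\rho\sqrt T$, $\lambda_0=T^{1/p}\sqrt k$, and $\theta=(\lambda_0/b)^p$.
The four conditions on $\rho$ become
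\begin{equation}\label{eq:four}
 \theta\le\rho,\qquad \lambda_0k^{1/2-1/p}\le b,\qquad
 \ell T^\alpha\le b^2,\qquad dT^{1-\alpha}\le b.
\end{equation}
The first two give $\rho^{-1}\le\theta^{-1}$ and $k\le\theta^{-2/(p-2)}$.
Inserting these bounds into $\theta=T^{1-p/2}k^{p/2}\rho^{-p}$ yields
\begin{equation}\label{eq:room}
 \theta\le T^{-a},\qquad a:=\frac{p/2-1}{1+p+p/(p-2)}.
\end{equation}
This polynomial margin holds even when $\rho$ is of order one, and it will absorb
the unwanted logarithms. The last two conditions give $b\ge T^{\alpha/2}$ and
$d\le\rho T^{\alpha-1/2}$. Hence
\begin{equation}\label{eq:early}
 db^{-\alpha}\le\rho T^{-(1-\alpha)^2/2},\qquad
 d^{p/2}b^{1-\alpha p}\le\rho^{1-(\alpha-1/2)p}T^{1/2-p/4}
 \le\rho\,\theta^{1/2}\le\rho T^{-a/2}.
\end{equation}
Call an event \emph{negligible} if its probability is at most $C\rho$. Note that
$1/T\le1/b\le\rho$.

We restart the analysis at $t_0=\lceil b\rceil$. For $t\ge t_0$, write
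$\Delta_t=y_t+z_t$, where $r_t=g(x_t)-G\Delta_t$ and
\[
 y_{t+1}=B_ty_t+\eta_t\epsilon_t,\quad y_{t_0}=0,\qquad
 z_{t+1}=B_tz_t-\eta_tr_t,\quad z_{t_0}=\Delta_{t_0}.
\]
With $U=\Pi G^{-1}$, summation gives, for $n\le T$,
\begin{equation}\label{eq:decomp}
 \sum_{t=1}^n(\Pi\Delta_{t+1}-U\epsilon_t)=
 \underbrace{\sum_{t\le n\wedge(t_0-1)}(\Pi\Delta_{t+1}-U\epsilon_t)}_{\psi_0(n)}
 +\underbrace{\sum_{t=t_0}^n\Pi z_{t+1}}_{\psi_1(n)}
 +\underbrace{\sum_{j=t_0}^n(\Pi A_j^n-U)\epsilon_j}_{\psi_2(n)}.
\end{equation}
We show that each $\max_n\|\psi_i(n)\|$ is at most $Cb$ outside a negligible
event.

\subsubsection*{Step 1: Initial phase}

By Assumption~\ref{A5} and the inequalities of Minkowski and Doob,
\[
 \E\Big(\sum_{t\le t_0}\|\Delta_t\|\Big)^2
 +\E\max_{n<t_0}\Big\|\sum_{t\le n}U\epsilon_t\Big\|^2
 \le C(db^{2-\alpha}+kb)\le C\rho b^2.
\]
The last inequality uses \eqref{eq:early}. Chebyshev's inequality now controls
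$\psi_0$, and also $\sum_{t\le t_0}\|\Delta_t\|$.

\subsubsection*{Step 2: Nonlinear remainder}

We first show that $y_t$ is uniformly small. Put $u_0=(\log T)^{-2}$. By
\eqref{eq:early},
\[
 \sum_{j\ge t_0}\E_{j-1}\|\eta_j\epsilon_j\|^p\le Cd^{p/2}b^{1-\alpha p}
 \le C\rho T^{-a/2}.
\]
Thus the event that $\|\eta_j\epsilon_j\|>u_0$ for some $j\ge t_0$ is negligible.
The conditional means of the truncated vectors
$\eta_j\epsilon_j\one\{\|\eta_j\epsilon_j\|\le u_0\}$ have norms summing to at
most $Cu_0^{1-p}T^{-a/2}$. Center these vectors, and apply Lemma~\ref{lem:bern}
to their contribution to
$y_{t+1}=\sum_{j=t_0}^t\eta_j\Gamma_{j+1,t}\epsilon_j$. By
Lemma~\ref{lem:coef}, we can take $u=Cu_0$ and $V=v=Cd\eta_{t_0}$, and the latter
is polynomially small by \eqref{eq:early}. With $x=2\log T$, a union bound gives
\begin{equation}\label{eq:small}
 \max_{t_0\le t\le T}|y_t|\le C/\log T\quad\text{outside a negligible event.}
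\end{equation}

Next we bound $\sum_t|y_t|^2$. We have
\[
 |y_{t+1}|^2\le(1-c_1\eta_t)|y_t|^2+2\eta_t(B_ty_t)^\top\Xi\epsilon_t
 +\eta_t^2|\epsilon_t|^2.
\]
For $t\ge t_0$ and large $T$, $\eta_t^{-1}-\eta_{t-1}^{-1}\le c_1/4$. Dividing by
$\eta_t$ and summing therefore gives
\begin{equation}\label{eq:energy}
 \frac{c_1}2\sum_{t=t_0}^T|y_t|^2\le
 2\sum_{t=t_0}^T(B_ty_t)^\top\Xi\epsilon_t+\sum_{t=t_0}^T\eta_t|\epsilon_t|^2.
\end{equation}
Taking expectations shows that $\sum_t\E|y_t|^2\le CdT^{1-\alpha}\le Cb$. Since
$\Sigma_t\preceq LI$, the first sum on the right has variance at most $Cb$. It
exceeds $b$ with probability at most $C/b$. The predictable part of the second
sum is at most $CdT^{1-\alpha}\le Cb$. By Lemma~\ref{lem:std}(b) with $s=p/2$,
its centered part exceeds $b$ with probability at most
\[
 C(d/b)^{p/2}\sum_{t\le T}\eta_t^{p/2}
 \le C\big(T^{-(1-\alpha)p/2}+T^{1-p/2}\big)\log T\le C(\Rsm+\Rosc).
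\]
Consequently,
\begin{equation}\label{eq:squares}
 \sum_{t=t_0}^T|y_t|^2\le Cb\quad\text{outside a negligible event.}
\end{equation}

The rest of the step is deterministic. By Assumption~\ref{A1}, we can fix $C_2$
and then $r_0>0$ so that $C_2r_0\le c_1/2$ and
\[
 |r_t|\le C_2(|y_t|^2+|z_t|^2)\quad\text{whenever }|y_t|\vee|z_t|\le r_0.
\]
The event $|z_{t_0}|>r_0$ has probability at most $Cdb^{-\alpha}$ and is
negligible. Outside this event and the one in \eqref{eq:small}, induction gives
\[
 |z_{t+1}|\le(1-c_1\eta_t/2)|z_t|+C_2\eta_t|y_t|^2\le r_0,\qquad t_0\le t\le T.
\]
Dividing the first inequality by $\eta_{t+1}$ yields
$|z_{t+1}|/\eta_{t+1}\le|z_t|/\eta_t-c_1|z_t|/4+C|y_t|^2$. By
\eqref{eq:squares}, outside a negligible event,
\begin{equation}\label{eq:z}
 \sum_{t=t_0}^{T+1}|z_t|\le C\Big(r_0/\eta_{t_0}+\sum_{t=t_0}^T|y_t|^2\Big)\le Cb.
\end{equation}
This controls $\psi_1$.

\subsubsection*{Step 3: Removal of large inputs}

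The envelope
\[
 Y_j=\|U\epsilon_j\|+\eta_j\sum_{t\ge j}\|\Pi\Gamma_{j+1,t}\epsilon_j\|
\]
dominates $\|U\epsilon_j\|$ and $\|(\Pi A_j^n-U)\epsilon_j\|$ for every $n$.
Minkowski's inequality, Assumption~\ref{A3}, and Lemma~\ref{lem:coef} give
$\E_{j-1}Y_j^p\le Ck^{p/2}=C\lambda_0^p/T$. Put
\[
 \nu=\frac a{2p^2},\qquad u=\lambda_0T^{-\nu},\qquad \mu=T^{-a/(2p)}.
\]
Since $\lambda_0\le b\mu^2$ by \eqref{eq:room}, and $T^{\nu p}=1/\mu$,
\begin{equation}\label{eq:trunc}
 \sum_{j\le T}\E_{j-1}[Y_j\one\{Y_j>u\}]\le Cb\mu,\qquad
 \sum_{j\le T}\E_{j-1}[Y_j^2\one\{Y_j>u\}]\le Cb^2\mu^2.
\end{equation}
Also $\Pp(\max_{j\le T}Y_j>b)\le C\theta\le C\rho$. The variables
$f_j=b^{-1}Y_j\one\{u<Y_j\le b\}$ lie in $[0,1]$, so
$\E_{j-1}\mu^{-f_j}\le1+\mu^{-1}\E_{j-1}f_j$. It follows from \eqref{eq:trunc}
that $\E\mu^{-\sum_jf_j}\le C$, and hence $\Pp(\sum_jf_j>2p/a)\le C/T$. Thus
$\sum_jY_j\one\{Y_j>u\}\le Cb$ outside a negligible event.

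Define the martingale differences
\[
 \epsilon_j'=\epsilon_j\one\{Y_j\le u\}-\E_{j-1}[\epsilon_j\one\{Y_j\le u\}].
\]
We have shown that, outside a negligible event, replacing $\epsilon_j$ by
$\epsilon_j'$ changes both $\psi_2(n)$ and $\sum_{j\le n}U\epsilon_j$ by at most
$Cb$, for all $n\le T$. The conditional covariance $\Sigma_j'$ of $\epsilon_j'$
satisfies
\begin{equation}\label{eq:covloss}
 \Sigma_j'\preceq\Sigma_j,\qquad
 \sum_{j\le T}\tr\{U(\Sigma_j-\Sigma_j')U^\top\}
 \le2\sum_{j\le T}\E_{j-1}[Y_j^2\one\{Y_j>u\}]\le Cb^2\mu^2.
\end{equation}

\subsubsection*{Step 4: Algorithmic smoothing}

For fixed $n$, apply Lemma~\ref{lem:bern} to the vectors
$(\Pi A_j^n-U)\epsilon_j'\in\R^k$. Their norms are at most $2u$, and
Lemma~\ref{lem:coef} allows $v=CT^\alpha$ and $V=CkT^\alpha$. Take $x=2\log T$
and a union bound over $n$. Together with Step~3, this gives
\[
 \max_{n\le T}\|\psi_2(n)\|\le C\big(b+\sqrt{\ell T^\alpha}+u\log T\big)\le Cb
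\]
outside a negligible event.

\subsection{The leading martingale process}

\begin{proposition}[Martingale coupling with explicit dimension]\label{prop:coupling}
Let $2<p<4$ and $\nu,\lambda>0$. Let $\xi_1,\ldots,\xi_T$ be martingale
differences in $\R^k$ with conditional covariances $V_j$, such that almost surely
\[
 \|\xi_j\|\le\lambda T^{-\nu},\qquad\sum_{j\le T}\E_{j-1}\|\xi_j\|^p\le\lambda^p.
\]
Fix $\Omega\succeq0$ and $\delta,\omega\ge0$. Put $D_n=n\Omega-\sum_{j\le n}V_j$
and
\[
 \mathcal B=\{D_n\succeq-\delta I\text{ and }\tr(D_n-\delta I)_+\le\omega
 \text{ for all }n\le T\}.
\]
Then $(\xi_j)$ can be coupled with i.i.d.\ $N(0,\Omega)$ vectors $\xi_j^*$ so
that
\[
 \max_{n\le T}\Big\|\sum_{j\le n}(\xi_j-\xi_j^*)\Big\|
 \le C\Big\{\sqrt{\delta\ell}+\lambda k^{1/2-1/p}
 +\sqrt{(\lambda^2+\omega)\log T}\Big\}
\]
outside an event of probability $\Pp(\mathcal B^c)+C/T$. Here $C$ depends only on
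$p$ and $\nu$.
\end{proposition}

The proof is in Appendix~\ref{app:coupling}. It keeps the difference between the
two paths conditionally Gaussian. The covariance of this difference acts as a
reserve, which the Gaussian walk fills and the martingale spends. A reserve that
is large enough in every direction from the start would cost too much. We
instead replenish it only in the directions in which it runs out. This leads to
a matrix version of Lindley's recursion, which we control through
$\tr P^{p/2}$.

\subsection{Completion of the theorem proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:coupling} to $\xi_j=U\epsilon_j'$, with
\[
 \lambda=C\lambda_0,\qquad\Omega=USU^\top,\qquad
 \delta=\|U\|^2b^2/\ell,\qquad\omega=Cb^2\mu^2.
\]
On $\{\mathcal V_T\le\rho^2/\ell\}$, each $D_n$ is the sum of a matrix of norm at
most $\delta$ and, by \eqref{eq:covloss}, a positive semidefinite matrix of trace
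at most $\omega$. Monotonicity of eigenvalues shows that $\mathcal B$ holds on
this event. By \eqref{eq:four} and \eqref{eq:room}, the coupling error is at most
$Cb$.

Extend the Gaussian walk to a Brownian motion with covariance $\Omega$. By
Lemma~\ref{lem:std}(a), it differs from its linear interpolation by at most
$C\sqrt\ell\le Cb$ outside an event of probability $1/T$. After rescaling, it has
the law of $\Pi Z_\star$. Steps~1--4, \eqref{eq:decomp}, and the triangle
inequality for $\dPu$ prove \eqref{eq:tail}. If also $\rho\ge\Rcov$, Markov's
inequality gives
$\Pp(\mathcal V_T>\rho^2/\ell)\le L\ell T^{-3\gamma}\rho^{-2}\le L\rho$. This
proves \eqref{eq:main}. All constants and thresholds above are locally uniform in
$\alpha\in(1/2,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
Step~1, \eqref{eq:squares}, and \eqref{eq:z} give
$\sum_{t\le T}\|\Delta_t\|\le C\sqrt{Tb}$ outside a negligible event. There
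$\mathcal V_T\le C\rho^{1/2}T^{-1/4}$, which is at most $\rho^2/\ell$ once
$\rho\ge C\ell^{2/3}T^{-1/6}$. Apply \eqref{eq:tail}. If $d\ge\log T$, then
$\ell\le2d$, and \eqref{eq:balance} absorbs the new term.
\end{proof}

\section{Related Work}\label{sec:related}

\subsection*{Gaussian approximation of the averaged iterate}

Most quantitative results concern the endpoint $\Phi_T(1)$. Examples include
convex-distance bounds \cite{Shesh} and Wasserstein bounds \cite{FKS}.
Belomestny, Naumov, and Samsonov \cite{BNS} derive endpoint lower bounds from the
mean of the curvature correction. Theorem~\ref{thm:gauss}(b) uses the same
mechanism, with all $d$ coordinates feeding one bias.

\subsection*{Quantitative trajectory approximations}

The closest work is \cite{LLZ}. We take from it the model, the metric, four of
the five error mechanisms, and the use of local oscillations as test statistics.
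Xie et al.~\cite{Xie} give almost-sure Gaussian approximations for averaged SA.
Keslin and Wu \cite{KW} give maximal coupling bounds for constant-step stochastic
gradient descent. We know of no earlier result that determines the joint
dependence of the path error on $k$, $d$, and $T$.

\subsection*{Couplings for vector martingales}

For independent real variables, the rate $\Rosc$ and its sharpness are classical
\cite{Sakh,Arak}. Li and Wu \cite{LW} obtain optimal strong approximations for
stationary vector sequences in a fixed dimension. For terminal values of vector
martingales, dimension-explicit bounds with a cube-root covariance term appear in
\cite{CMU,FKS}. Theorem~\ref{thm:sp} is related to Zhai's lattice obstruction
\cite{Zhai}.

Several ingredients of Proposition~\ref{prop:coupling} are known. Continuous
martingale representations are used for high-dimensional limit theorems in
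\cite{EMZ}. Completing a random covariance by a conditionally Gaussian vector is
a standard device at a terminal time \cite{Bolt,CMU}. We apply it at all times,
using backward sampling as in linear state-space models \cite{CK}. Trace
potentials are used to avoid logarithmic losses for sums of random matrices in
\cite{SV}. The scalar reflection goes back to Lindley \cite{Lindley}, and we use
the method of mixtures \cite{PKL} to bound the replenishment.

\section{Conclusion}

We have determined the worst-case accuracy of the Brownian approximation to the
SA partial-sum path, up to constants, for every projection dimension, ambient
dimension, and horizon. The result covers all $p>2$, $\gamma>0$, and
$\alpha\in(1/2,1)$.

Some questions are not settled here. The sparse example has a small limiting
covariance, which Assumption~\ref{A4} allows, as does \cite{LLZ}. All the other
examples have $S=I$, so for $p\ge3$ the rate is exact even among well-conditioned
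models. For $2<p<3$, we do not know whether $\Rsp$ is needed when $S$ is bounded
below. Also, Corollary~\ref{cor:best} concerns the plain recursion with
nonincreasing deterministic steps. Algorithms that correct the curvature bias
may tolerate larger dimensions.

\begin{thebibliography}{99}\small
\bibitem{Arak} T.~V. Arak. On an estimate of A.~A. Borovkov.
\emph{Theory Probab. Appl.} 20 (1976).
\bibitem{BNS} D.~Belomestny, A.~Naumov, and S.~Samsonov. Lower bounds on
inference complexity for Polyak--Ruppert averaged stochastic gradient descent.
arXiv:2611.01155, 2026.
\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{Bolt} E.~Bolthausen. Exact convergence rates in some martingale central
limit theorems. \emph{Ann. Probab.} 10 (1982).
\bibitem{CK} C.~K. Carter and R.~Kohn. On Gibbs sampling for state space models.
\emph{Biometrika} 81 (1994).
\bibitem{CMU} M.~D. Cattaneo, R.~P. Masini, and W.~G. Underwood. Yurinskii's
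coupling for martingales. arXiv:2210.00362, 2022.
\bibitem{PKL} V.~H. de~la Pe\~na, M.~J. Klass, and T.~L. Lai. Theory and
applications of multivariate self-normalized processes.
\emph{Stochastic Process. Appl.} 119 (2009).
\bibitem{EMZ} R.~Eldan, D.~Mikulincer, and A.~Zhai. The CLT in high dimensions:
quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48 (2020).
\bibitem{FKS} X.~Fang, Y.~Koike, and Z.-Y. Su. Martingale central limit theorems
in $p$-Wasserstein distance. arXiv:2609.11557, 2026.
\bibitem{KW} J.~Keslin and W.~B. Wu. Strong Gaussian approximation of constant
learning rate SGD: bias and trajectory inference. arXiv:2610.14567, 2026.
\bibitem{Lee} S.~Lee, Y.~Liao, M.~H. Seo, and Y.~Shin. Fast and robust online
inference with stochastic gradient descent via random scaling.
\emph{Proc. AAAI} 36 (2022).
\bibitem{LLZ} Xiang Li, J.~Liang, and Z.~Zhang. Weak convergence rates for
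partial-sum processes of nonlinear stochastic approximation. arXiv:2609.40338,
2026.
\bibitem{LW} Xiaoli Li and W.~B. Wu. Sharp dependence conditions for
Koml\'os--Major--Tusn\'ady approximation of stationary processes.
arXiv:2612.25775, 2026.
\bibitem{Lindley} D.~V. Lindley. The theory of queues with a single server.
\emph{Proc. Cambridge Philos. Soc.} 48 (1952).
\bibitem{MR} C.~Marinelli and M.~R\"ockner. On the maximal inequalities of
Burkholder, Davis and Gundy. \emph{Expo. Math.} 34 (2016).
\bibitem{MP} D.~Monrad and W.~Philipp. The problem of embedding vector-valued
martingales in a Gaussian process. \emph{Theory Probab. Appl.} 35 (1991).
\bibitem{Pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales
in Banach spaces. \emph{Ann. Probab.} 22 (1994).
\bibitem{PJ} B.~T. Polyak and A.~B. Juditsky. Acceleration of stochastic
approximation by averaging. \emph{SIAM J. Control Optim.} 30 (1992).
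\bibitem{RM} H.~Robbins and S.~Monro. A stochastic approximation method.
\emph{Ann. Math. Statist.} 22 (1951).
\bibitem{Sakh} A.~I. Sakhanenko. Estimates in the invariance principle in terms
of truncated power moments. \emph{Siberian Math. J.} 47 (2006).
\bibitem{Shesh} M.~Sheshukova, S.~Samsonov, D.~Belomestny, E.~Moulines,
Q.-M. Shao, Z.-S. Zhang, and A.~Naumov. Gaussian approximation and multiplier
bootstrap for stochastic gradient descent. arXiv:2502.06719, 2025.
\bibitem{SV} N.~Srivastava and R.~Vershynin. Covariance estimation for
distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} 41 (2013).
\bibitem{Xie} C.~Xie, K.~Jin, J.~Liang, and Z.~Zhang. Asymptotic time-uniform
inference for parameters in averaged stochastic approximation. arXiv:2410.15057,
2024.
\bibitem{Zhai} A.~Zhai. A high-dimensional CLT in $\mathcal W_2$ distance with
near optimal convergence rate. \emph{Probab. Theory Related Fields} 170 (2018).
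\end{thebibliography}

\appendix

\section{Proofs of Auxiliary Lemmas}

\subsection{Vector Bernstein inequality}\label{app:bern}

\begin{proof}[Proof of Lemma~\ref{lem:bern}]
Put $m=\sqrt V+u$ and $f(y)=(m^2+\|y\|^2)^{1/2}$. This function is convex and
$1$-Lipschitz, and $\nabla^2f\preceq I/m$. With $S_j=\sum_{i\le j}D_i$, write
\[
 F_j=f(S_j)-f(S_{j-1})=\nabla f(S_{j-1})^\top D_j+o_j,\qquad
 0\le o_j\le\frac{\|D_j\|^2}{2m}\le\frac u2.
\]
Then $|F_j|\le u$ and $\E_{j-1}F_j^2\le2\|V_j\|+u\E_{j-1}o_j$. For
$0<t\le1/u$, the inequality $e^s\le1+s+s^2$ on $[-1,1]$ gives
\[
 \E_{j-1}e^{tF_j}\le\exp\{t\tr V_j/m+2t^2\|V_j\|\}.
\]
Hence $f(S_n)\le m+V/m+2tv+x/t$ outside an event of probability $e^{-x}$. Take
$t=u^{-1}\wedge\sqrt{x/v}$.
\end{proof}

\subsection{Recursion coefficients}\label{app:coef}

\begin{proof}[Proof of Lemma~\ref{lem:coef}]
Let $\Xi=\int_0^\infty e^{-sG^\top}e^{-sG}\,ds$. Assumption~\ref{A1} gives
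$I/(2L)\preceq\Xi\preceq L^3I/2$, $\Xi G+G^\top\Xi=I$, and $\|G^{-1}\|\le L^2$.
Thus $|B_tx|^2=|x|^2-\eta_t\|x\|^2+\eta_t^2|Gx|^2$, which proves the contraction
for large $t$. It follows that
\[
 \|\Gamma_{j+1,t}\|\le C\exp\Big(-c_1\sum_{i=j+1}^t\eta_i\Big).
\]
The bound on $\sum_{j\le n}\eta_j\|\Gamma_{j+1,n}\|$ follows by comparison with a
telescoping sum. The right side is at most $Ce^{-c(t-j)j^{-\alpha}}$ for
$t\le2j$, and at most $Ce^{-ct^{1-\alpha}}$ for $t>2j$. Therefore
\[
 \sum_{t\ge j}(t+1-j)^m\|\Gamma_{j+1,t}\|\le Cj^{(m+1)\alpha},\qquad m=0,1.
\]
The case $m=0$ is the forward bound in the lemma. Since
$G\sum_{t=j}^n\eta_{t+1}\Gamma_{j+1,t}=I-\Gamma_{j+1,n+1}$, we have
\begin{equation}\label{eq:Aid}
 A_j^n-G^{-1}=\sum_{t=j}^n(\eta_j-\eta_{t+1})\Gamma_{j+1,t}
 -G^{-1}\Gamma_{j+1,n+1}.
\end{equation}
Use $0\le\eta_j-\eta_{t+1}\le\eta_j(t+1-j)/j$ and the case $m=1$ to get
\[
 \|A_j^n-G^{-1}\|\le Cj^{\alpha-1}+Ce^{-c_1(n+1-j)\eta_{n+1}}.
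\]
The squares sum to at most $C(n^{2\alpha-1}+n^\alpha)\le Cn^\alpha$.
\end{proof}

\subsection{A Gaussian reserve}

\begin{lemma}\label{lem:reserve}
Let $(\cH_i)_{0\le i\le n}$ be a filtration. Let $\chi_i\in\R^k$ and bounded
matrices $\widehat Q_i\succeq0$ be $\cH_i$-measurable, with
\begin{equation}\label{eq:expmart}
 \E\big[\exp(\mathrm iv^\top\chi_i+\tfrac12v^\top\widehat Q_iv)\mid\cH_{i-1}\big]=1
 \qquad\text{for all }v\in\R^k.
\end{equation}
Let $F_i$ be $\cH_{i-1}$-measurable $k\times k'$ matrices. Suppose that
$\Lambda_0$ is deterministic, that
$\Lambda_i=\Lambda_{i-1}+F_iF_i^\top-\widehat Q_i$, and that every $\Lambda_i$ is
almost surely positive semidefinite. Then an extension of the probability space
carries vectors $X_i,\zeta_i$ and a filtration $\cH_i^+\supseteq\cH_i$ such that
\[
 X_i=X_{i-1}+F_i\zeta_i-\chi_i,\qquad X_i\sim N(0,\Lambda_i)\text{ given }\cH_i.
\]
Moreover, $\zeta_i$ is $\cH_i^+$-measurable, standard Gaussian in $\R^{k'}$, and
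independent of $\cH_{i-1}^+$.
\end{lemma}

\begin{proof}
Adjoin independent uniform variables $\upsilon_1,\ldots,\upsilon_{n+1}$. Use
$\upsilon_{n+1}$ to draw $X_n\sim N(0,\Lambda_n)$ given $\cH_n$, and proceed
backward. Suppose that $X_i,\zeta_{i+1},\ldots,\zeta_n$ have been built from
$\cH_n$ and $\upsilon_{i+1},\ldots,\upsilon_{n+1}$. Suppose also that, given
$\cH_i$, they are independent with laws $N(0,\Lambda_i),N(0,I),\ldots,N(0,I)$.
By \eqref{eq:expmart},
\begin{align*}
 &\E\Big[\exp\Big(\mathrm iv^\top(X_i+\chi_i)
 +\mathrm i\sum_{j>i}v_j^\top\zeta_j\Big)\Bigm|\cH_{i-1}\Big]\\
 &\qquad=\exp\Big(-\tfrac12v^\top(\Lambda_{i-1}+F_iF_i^\top)v
 -\tfrac12\sum_{j>i}\|v_j\|^2\Big).
\end{align*}
So, given $\cH_{i-1}$, the vector $X_i+\chi_i$ is independent of
$(\zeta_j)_{j>i}$ and has the law of $X+F_i\zeta$, where
$(X,\zeta)\sim N(0,\Lambda_{i-1})\otimes N(0,I)$. Use $\upsilon_i$ to draw
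$(X_{i-1},\zeta_i)$ from the Gaussian conditional law of $(X,\zeta)$ given that
$X+F_i\zeta$ equals $X_i+\chi_i$. This law depends only on $\Lambda_{i-1}$,
$F_i$, and $X_i+\chi_i$. The induction hypothesis therefore holds at $i-1$.

Put $\cH_i^+=\sigma(\cH_i,X_i,\upsilon_1,\ldots,\upsilon_i)$. Both $X_{i-1}$ and
$\zeta_i$ are $\cH_i^+$-measurable, so these fields increase. The triple
$(\cH_{i-1},X_{i-1},\zeta_i)$ is independent of
$\upsilon_1,\ldots,\upsilon_{i-1}$. Hence $\zeta_i$ is independent of
$\cH_{i-1}^+$.
\end{proof}

\subsection{Martingale coupling}\label{app:coupling}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Put $\beta=p/2\in(1,2)$.

\medskip\noindent\textit{Step 1: Continuous representation.}
Let $\mu_j$ be the conditional law of $\xi_j$ given $\cF_{j-1}$. We may realize
the sequence $(\mu_j,\xi_j)$ from a scalar Brownian motion $W$ and independent
uniform variables. Generate $\mu_j$ from the earlier terms and the $j$th uniform
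variable, and then generate $\xi_j$ from $\mu_j$ and $W_j-W_{j-1}$. Let $(\cG_s)$
be the augmented filtration of $W$, with all the uniform variables included in
$\cG_0$. Then $\xi_j$ has law $\mu_j$ given $\cG_{j-1}$, so the hypotheses are
preserved. All $(\cG_s)$-martingales are continuous.

Multiply $\xi_j$ by the predictable indicator of
$\{D_n\succeq-\delta I\text{ for all }n\le j\}$. This changes nothing on
$\mathcal B$. Since $\Omega\succeq0$, the modified sequence satisfies
$D_n\succeq-\delta I$ for every $n$. Define
\[
 N_s=\E\Big[\sum_{j\le T}\xi_j\Bigm|\cG_s\Big],\qquad
 Q_j=\langle N\rangle_j-\langle N\rangle_{j-1},\qquad w_j=\tr V_j+2\tr Q_j.
\]
Then $N_j-N_{j-1}=\xi_j$ and $\E[Q_j\mid\cG_{j-1}]=V_j$. The conditional form of
Lemma~\ref{lem:std}(c) gives, for $s\ge\beta$,
\begin{equation}\label{eq:w}
 \sum_{j\le T}\E[(w_j/\lambda^2)^s\mid\cG_{j-1}]
 \le C_s\lambda^{-2s}\sum_{j\le T}\E[\|\xi_j\|^{2s}\mid\cG_{j-1}]
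 \le C_sT^{-\nu(2s-p)}.
\end{equation}
Since $p<4$, this is polynomially small for every $s\ge2$.
Lemma~\ref{lem:std}(b), at a large fixed order, now has two consequences.
\begin{enumerate}
\item[(i)] A martingale in a Euclidean space whose increments have norm at most
$w_j$ stays in the ball of radius $\lambda^2$, outside probability $C/T$.
\item[(ii)] $\sum_jw_j^\beta\le C_1\lambda^p$ outside probability $C/T$.
\end{enumerate}
For (ii), apply the lemma to the centered variables $(w_j/\lambda^2)^\beta$, and
bound their conditional means by \eqref{eq:w} with $s=\beta$.

\medskip\noindent\textit{Step 2: Reflection in the semidefinite cone.}
Put $h=\lambda^2/k$. Choose an integer $m$ so large that
$\Pp(\max_j\tr Q_j\ge mh)\le1/T$. No bound below depends on $m$. For
$0\le l\le m$, let
\[
 \tau_{j,l}=j\wedge\inf\{s\ge j-1:\tr(\langle N\rangle_s-\langle N\rangle_{j-1})\ge lh\}.
\]
The indices $i=(j-1)m+l$, $1\le l\le m$, form block $j$. Let $\chi_i$ and
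$\widehat Q_i$ be the increments of $N$ and $\langle N\rangle$ over
$[\tau_{j,l-1},\tau_{j,l}]$. Set $\cH_i=\cG_{\tau_{j,l}}$ for $l<m$, and
$\cH_{jm}=\cG_j$ for $0\le j\le T$. Since $\tr\widehat Q_i\le h$, the complex
exponential martingale of $N$ over this interval is bounded, and
\eqref{eq:expmart} holds. If $\tr Q_j<mh$, the variables $\chi_i$ and
$\widehat Q_i$ of block $j$ add up to $\xi_j$ and $Q_j$.

Put $(\widehat V_i,\widehat\Omega_i)=(V_j,\Omega)$ if $l=1$, and $(0,0)$
otherwise. Starting from $P_0=K_0=0$, define
\[
 P_i=(P_{i-1}+\widehat V_i-\widehat Q_i)_+,\qquad
 K_i=(P_{i-1}+\widehat V_i-\widehat Q_i)_-.
\]
Then
\begin{equation}\label{eq:lindley}
 P_i-P_{i-1}=\widehat V_i-\widehat Q_i+K_i,\qquad P_iK_i=0,\qquad
 \tr K_i\le\tr\widehat Q_i\le h.
\end{equation}
The trace bound follows from
$P_{i-1}+\widehat V_i-\widehat Q_i\succeq-\widehat Q_i$ by monotonicity of
eigenvalues.

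Write $\bar P_j=P_{jm}$. For $i$ in block $j$, \eqref{eq:lindley} gives
$\|P_i-\bar P_{j-1}\|\le w_j$. By Lemma~\ref{lem:std}(d) and $P_i^{\beta-1}K_i=0$,
\begin{align*}
 \tr P_i^\beta-\tr P_{i-1}^\beta
 &\le\beta\tr\{P_i^{\beta-1}(\widehat V_i-\widehat Q_i)\}\\
 &\le\beta\tr\{\bar P_{j-1}^{\beta-1}(\widehat V_i-\widehat Q_i)\}
 +\beta w_j^{\beta-1}\tr(\widehat V_i+\widehat Q_i).
\end{align*}
On $\{\tr Q_j<mh\}$, summation over the block yields
\begin{equation}\label{eq:potential}
 \tr\bar P_j^\beta-\tr\bar P_{j-1}^\beta
 \le\beta\tr\{\bar P_{j-1}^{\beta-1}(V_j-Q_j)\}+\beta w_j^\beta.
\end{equation}

Fix $J$ with $\beta(J^{\beta-1}+C_1)\le J^\beta$, and put
$\Theta_j=\bar P_{j-1}^{\beta-1}\one\{\|\bar P_{j-1}\|\le J\lambda^2\}$. Apply
(i) to the three martingales with increments
\[
 Q_j-V_j\ \text{(in Frobenius norm)},\qquad\tr(Q_j-V_j),\qquad
 (J\lambda^2)^{1-\beta}\tr\{\Theta_j(V_j-Q_j)\}.
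\]
Let $\mathcal A$ be the event on which these three bounds, the bound (ii), and
$\max_j\tr Q_j<mh$ all hold. Then $\Pp(\mathcal A^c)\le C/T$. On $\mathcal A$,
summing \eqref{eq:potential} and using induction on $n$ gives
\[
 \tr\bar P_n^\beta\le\beta(J^{\beta-1}+C_1)\lambda^p\le(J\lambda^2)^\beta,
 \qquad n\le T.
\]
The induction is valid because this bound at earlier times makes the indicators
in $\Theta_j$ equal to one. Also, on $\mathcal A$,
$\mathcal K:=\sum_iK_i=\bar P_T+\sum_j(Q_j-V_j)$. By H\"older's inequality for
the eigenvalues, on $\mathcal A$,
\begin{equation}\label{eq:PK}
 \max_n\|\bar P_n\|+\|\mathcal K\|\le C\lambda^2,\qquad
 \max_n\tr\bar P_n+\tr\mathcal K\le C\lambda^2k^{1-2/p}.
\end{equation}

\medskip\noindent\textit{Step 3: The coupling.}
Use Lemma~\ref{lem:reserve} with $\Lambda_0=(\delta+h)I$ and the $k\times2k$
matrices $F_i=[\widehat\Omega_i^{1/2},\,K_{i-1}^{1/2}]$. For $i$ in block $j$,
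\eqref{eq:lindley} gives
\[
 \Lambda_i=(\delta I+D_j)+(hI-K_i)+P_i\succeq0,
\]
so the lemma applies. Split $\zeta_i=(\zeta_i',\zeta_i'')$, and set
\[
 \xi_j^*=\Omega^{1/2}\zeta'_{(j-1)m+1},\qquad
 E_i=\sum_{i'\le i}K_{i'-1}^{1/2}\zeta_{i'}''.
\]
The $\xi_j^*$ are i.i.d.\ $N(0,\Omega)$, and on $\mathcal A$,
\begin{equation}\label{eq:difference}
 \sum_{j\le n}(\xi_j^*-\xi_j)=X_{nm}-X_0-E_{nm}.
\end{equation}
On $\mathcal A\cap\mathcal B$ we have
$\Lambda_{nm}\preceq(2\delta+h)I+(D_n-\delta I)_++\bar P_n$. Apply
Lemma~\ref{lem:std}(a) conditionally on $\cH_{nm}$, with $x=2\log T$, and take a
union bound. By \eqref{eq:PK} and $hk=\lambda^2$, on $\mathcal A\cap\mathcal B$
and outside probability $C/T$,
\[
 \max_{0\le n\le T}\|X_{nm}\|^2
 \le C\{\delta\ell+\lambda^2k^{1-2/p}+(\lambda^2+\omega)\log T\}.
\]

Finally, let $\mathcal K_i=\sum_{i'\le i}K_{i'-1}\preceq\mathcal K$. For each
$v$, the process $\exp(v^\top E_i-v^\top\mathcal K_iv/2)$ is an
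$(\cH_i^+)$-martingale. Integration over $v\sim N(0,\lambda^{-2}I)$ shows that
\[
 \det(I+\lambda^{-2}\mathcal K_i)^{-1/2}
 \exp\{\tfrac12E_i^\top(\lambda^2I+\mathcal K_i)^{-1}E_i\}
\]
is a positive martingale with mean one. It stays below $T$ outside probability
$1/T$. Since $\log\det(I+A)\le\tr A$ for $A\succeq0$, we then have
\[
 \max_i\|E_i\|^2\le(\lambda^2+\|\mathcal K\|)(\lambda^{-2}\tr\mathcal K+2\log T).
\]
On $\mathcal A$, this is at most $C\lambda^2(k^{1-2/p}+\log T)$. Inserting the
two estimates into \eqref{eq:difference} completes the proof.
\end{proof}

\section{Proofs of the Lower Bounds}\label{app:lower}

\subsection{Common facts}

Let $W$ be standard Brownian motion in $\R^k$. If
$d_{\mathrm S}(x,y)<\rho\le1/2$, the corresponding time change has slopes in
$(1/2,2)$ and maps $[1/2,1]$ into $[1/4,1]$. Thus
$\osc_{1/2}(x;h)\le\osc_{1/4}(y;2h)+2\rho$. For random paths $X,Y$, any $s>0$,
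and $\rho\le1/2$, it follows that
\begin{equation}\label{eq:test}
 \Pp(\osc_{1/2}(X;h)\ge s+2\rho)>\Pp(\osc_{1/4}(Y;2h)\ge s)+\rho
 \quad\Longrightarrow\quad\dP(X,Y)\ge\rho.
\end{equation}
Time changes fix the endpoint, so $d_{\mathrm S}(x,y)\ge\|x(1)-y(1)\|$. Hence,
for every $1$-Lipschitz $f$ with $|f|\le J$,
\begin{equation}\label{eq:BL}
 |\E f(X(1))-\E f(Y(1))|\le(2J+1)\dP(X,Y).
\end{equation}
For each $\kappa>0$ there is $c_\kappa>0$ such that, for large $T$, any
$n\ge T^\kappa$ independent standard Gaussian vectors in $\R^k$ satisfy
\begin{equation}\label{eq:max}
 \Pp\Big(\max_{i\le n}\|\zeta_i\|\ge c_\kappa\sqrt\ell\Big)\ge3/4.
\end{equation}
If $k\ge\log T$, this is the law of large numbers for $\|\zeta_1\|^2$. Otherwise,
take the maximum of the first coordinates.

Since $G=I$, we treat $\Gamma_{j,t}$ and $A_j^n$ as nonnegative scalars. For
nonincreasing steps in $(0,1/2]$, \eqref{eq:Aid} gives
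\begin{equation}\label{eq:Alower}
 A_j^n\ge1-\Gamma_{j+1,n+1}.
\end{equation}
Both mean fields in \eqref{eq:models} satisfy Assumption~\ref{A1} and
$\|x-\eta_tg(x)\|\le(1-\eta_t/2)\|x\|$. All our examples use one of them and have
$\Sigma_t\preceq CI$. Thus
$\E\|\Delta_{t+1}\|^2\le(1-\eta_t/2)\E\|\Delta_t\|^2+Cd\eta_t^2$, which implies
Assumption~\ref{A5} for polynomial steps. Standard Gaussian noise satisfies
Assumption~\ref{A3}.

\subsection{Covariance fluctuations}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Take $K\ge1$, and put $\rho=1\wedge\Rcov$, $\delta=\rho^2/\ell$, and
$n=\lfloor\delta T\rfloor$. Then
\[
 \rho\delta\le T^{-3\gamma},\qquad T^{\alpha-1}\le\delta\le T^{-2\gamma}.
\]
In particular, $\gamma<1/4$. Fix a large integer $J$, and pack as many
consecutive cycles of $Jn$ steps as possible into $(\lceil T/2\rceil,T]$. For
large $T$ there are at least $T^\gamma$ cycles.

Let $g(x)=x$, and let $E\in\cF_1$ be an event of probability $\rho$ decided by an
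independent coin. Given the coin, the noise vectors are independent and Gaussian.
On $E$, their covariance is $JI$ during the first $n$ steps of each cycle and
zero during the rest of the cycle. In all other cases it is $I$. With $S=I$, we
have $\mathcal V_m=0$ for $m\le T/2$. For $m>T/2$,
\[
 \E\mathcal V_m\le\rho Jn/m\le JT^{1-3\gamma}/m\le2Jm^{-3\gamma}.
\]
Thus all assumptions hold, at every horizon, with $L$ depending on $J$.

Condition on $E$. By \eqref{eq:max},
$\osc_{1/2}(\Pi M_T;\delta)\ge c_\gamma\sqrt{J/2}\,\rho$ with probability at
least $3/4$. At each grid point, $\Pi(\Phi_T-M_T)$ is Gaussian with covariance at
most $CJT^{\alpha-1}I$, by Lemma~\ref{lem:coef} for $G=I$. Its uniform norm is
therefore at most $C\sqrt J\Rsm\le C\sqrt J\rho/K$ outside probability $1/T$. For
large $K$, removing the conditioning gives
\[
 \Pp\big(\osc_{1/2}(\Pi\Phi_T;\delta)\ge c_\gamma\sqrt J\rho/4\big)\ge\rho/2.
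\]
On the other hand, $\Pp(\osc_0(W;2\delta)\ge\sqrt2C_0\rho)\le1/T<\rho/4$. Choose
$J$ with $c_\gamma\sqrt J/4\ge\sqrt2C_0+1$, and apply \eqref{eq:test} at radius
$\rho/4$.
\end{proof}

\subsection{Rare large inputs}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Put $\rho=1\wedge\Rosc$ and $g(x)=x$. Let
\[
 \epsilon_t=\zeta_t+\rho\sqrt T\,\iota_t\vartheta_t,
\]
where all variables are independent, $\iota_t$ is Bernoulli with mean $\rho/T$,
$\vartheta_t$ is uniform on $\{\pm e_1,\ldots,\pm e_k\}$, and
$\zeta_t\sim N(0,I-\rho^3k^{-1}\Pi^\top\Pi)$. Then $\Sigma_t=I$. The jump has
$p$th moment $\rho^{p+1}T^{p/2-1}\le k^{p/2}$, so all assumptions hold.

With probability at least $\rho/20$, there is exactly one jump up to time $T$,
and its index $j$ lies in $(T/2+1,3T/4]$. Put $n=\lceil T^\alpha\rceil$. By
\eqref{eq:Alower}, the jump contributes a vector of norm at least
$(1-e^{-\eta})\rho$ to the increment of $\Pi\Phi_T$ over
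$[(j-1)/T,(j+n-1)/T]$.

The Gaussian part of $\Delta_t$ has covariance at most $C\eta_tI$. Outside
probability $1/T$, its projection is therefore at most $C\sqrt{\eta_T\ell}$ for
all $t\in[T/4,T+1]$. Its contribution to the same increment is then at most
$Cn\sqrt{\eta_T\ell/T}\le C\Rsm$. Also, $\osc_0(W;2n/T)<C\Rsm$ outside
probability $1/T$. Since $\Rsm\le\rho/K$, for large $K$ the test \eqref{eq:test}
applies with $h=n/T$ and radius $c\rho$.
\end{proof}

\subsection{Sparse noise}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Put $\rho=1\wedge\Rsp$, $g(x)=x$, and
$\epsilon_t=\rho\sqrt{T/k}\,\iota_t\vartheta_t$. Here $\vartheta_t$ is as above,
and $\iota_t$ is Bernoulli with mean $k/(8T)$. Then
\[
 \Sigma_t=S=\sigma^2\Pi^\top\Pi,\qquad\sigma^2=\frac{\rho^2}{8k},\qquad
 \E\|\epsilon_t\|^p\le\rho^p(T/k)^{p/2-1}\le k^{p/2}.
\]
All assumptions therefore hold. By Markov's inequality, at most $k/2$ inputs up
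to time $T$ are nonzero with probability at least $3/4$. On this event,
$\Pi\Phi_T(1)$ has at least $k/2$ zero coordinates.

Each coordinate of $\Pi Z_\star(1)\sim N(0,\sigma^2I_k)$ has absolute value at
most $\sigma/16$ with probability at most $1/16$. With probability at least
$3/4$, at most $k/4$ coordinates are this small. Under any coupling, both events
occur with probability at least $1/2$. The endpoints then differ by at least
$(\sigma/16)\sqrt k/2>\rho/100$.
\end{proof}

\subsection{Smoothing and nonlinearity}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Drive both models by the same noise. Let $y_t\sim N(0,v_tI_d)$ be the iterates of
the linear model, so that $v_1=0$ and $v_{t+1}=(1-\eta_t)^2v_t+\eta_t^2$. Let
\[
 X=T^{-1/2}\sum_{t=1}^Te_1^\top y_{t+1}\sim N(0,\sigma^2).
\]
If $\sigma^2>2$, then \eqref{eq:BL} with $f(x)=1\wedge|x_1|$ gives
$\mathcal E_T\ge c$, which proves both claims. Assume $\sigma^2\le2$.

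\medskip\noindent\textit{Part (a).}
Put $n=\lceil T/8\rceil$. For $t\ge n$, write
$y_t=\Gamma_{n,t-1}y_n+\widetilde y_t$. The two terms are independent, and
induction shows that each coordinate of $\widetilde y_t$ has variance at most
$\bar\eta$. All recursion coefficients are nonnegative, and $\Gamma_{n,t}$
decreases in $t$. For $T/4\le t\le T+1$ and large $T$, it follows that
\[
 2\ge\sigma^2\ge\frac{v_n}T\Big(\sum_{s=n+1}^{t}\Gamma_{n,s-1}\Big)^2
 \ge\frac T{81}v_n\Gamma_{n,t-1}^2.
\]
Hence $v_t\le\bar\eta+162/T\le163H/T$ in this range. The slopes of $\Pi\Phi_T$ on
$[1/4,1]$ are of the form $\sqrt T\,\Pi y_t$. By Lemma~\ref{lem:std}(a), their
norms are all at most $C_3\sqrt{H\ell}$ outside probability $1/T$.

Let $h=c_0/H$ with $c_0\le1/4$. The interval $[1/2,1]$ contains at least
$T^\kappa$ disjoint intervals of length $h$. By \eqref{eq:max},
\[
 \Pp\big(\osc_{1/2}(W;h)\ge c_\kappa\sqrt{c_0}\sqrt{\ell/H}\big)\ge\frac34,\qquad
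 \Pp\big(\osc_{1/4}(\Pi\Phi_T;2h)\ge3C_3c_0\sqrt{\ell/H}\big)\le\frac1T.
\]
Choose $c_0$ with $c_\kappa\sqrt{c_0}\ge5C_3c_0$, and apply \eqref{eq:test} at
radius $\frac12\wedge C_3c_0\sqrt{\ell/H}$.

\medskip\noindent\textit{Part (b).}
Now $\eta_t\ge H/T$ for $t\le T/8$. In this range,
$v_{t+1}\ge(1-2\eta_t)v_t+\eta_tH/T$. For $t\in I_T:=[T/32,T/16]$ and large $T$,
this inequality and \eqref{eq:Alower} give
\[
 v_t\ge\frac H{4T},\qquad A_t^T\ge\frac12.
\]
In the nonlinear model, $\Delta_t=y_t+z_te_1$, where $z_1=0$ and
$z_{t+1}=(1-\eta_t)z_t+\eta_t\phi(\Delta_t)\ge0$. Hence
$\|\Delta_t\|\ge\|y_t^+\|$, where the positive part is taken coordinatewise. We
have $\E\|y_t^+\|^2=dv_t/2$ and $\E\|y_t^+\|^4\le3d^2v_t^2$. By the
Paley--Zygmund inequality, the event $E_t=\{\|y_t^+\|^2\ge dv_t/4\}$ has
probability at least $1/48$. On $E_t$, for $t\in I_T$, we have
$\phi(\Delta_t)\ge(1\wedge dH/T)/128$.

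Put $\rho=1\wedge dH/\sqrt T$. Since $\phi\ge0$,
\[
 e_1^\top\Phi_T(1)=X+\frac1{\sqrt T}\sum_{t\le T}A_t^T\phi(\Delta_t)\ge X+N,
 \qquad N:=\frac\rho{256T}\sum_{t\in I_T}\one_{E_t}\le1.
\]
Choose an absolute constant $J$ with $\Pp(|X|>J)\le1/96$, and let $f$ be the
identity function clipped at $\pm(J+1)$. This function is odd and nondecreasing,
so $\E f(X)=0$ and
\[
 \E f(e_1^\top\Phi_T(1))\ge\E[N\one\{|X|\le J\}]
 \ge\frac\rho{256T}\sum_{t\in I_T}\Big(\frac1{48}-\frac1{96}\Big)\ge c\rho.
\]
Since $\E f(e_1^\top Z_\star(1))=0$, inequality \eqref{eq:BL} completes the
proof.
\end{proof}

\end{document}
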